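# The computational threshold of sparse PCA for every energy profile, via two tight reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under planted clique hypotheses, we determine the polynomial-time sample complexity of sparse PCA, up to a factor $n^{o(1)}$, for every magnitude profile of the spike and every signal strength. The proof uses two new reductions, each of which settles a further open problem. The first proves hardness of recovery where detection is easy. It derives the planted dense subgraph recovery conjecture, at constant edge densities, from partite planted clique. The second shows unconditionally that the spiked Wigner and spiked covariance models are computationally equivalent throughout the polynomial-scale hard region whenever the sample size is at least the dimension.

## 1. Results

Throughout, $Z$ denotes a matrix of independent $N(0,1)$ entries. The matrix $W$ is GOE: symmetric and Gaussian, with variance 1 off the diagonal and 2 on it. For $v\in\mathbb R^n$, define
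$$\mathsf{Wig}(v,\lambda):\ Y=\lambda vv^\top+W,\qquad \mathsf{Cov}(v,\theta,m):\ X=\sqrt\theta\,gv^\top+Z,\quad g\sim N(0,I_m).$$
The rows of $X$ are $m$ independent samples from $N(0,I+\theta vv^\top)$.

We let $n\to\infty$, with sample sizes and signal strengths between $n^{-C}$ and $n^C$. The constant $\epsilon>0$ is fixed and arbitrarily small, and "w.h.p." means with probability $1-o(1)$. *Efficient* means randomized polynomial time with polynomial-size advice, which may contain all parameters. As usual for these reductions, we allow real arithmetic and Gaussian sampling.

We use three hypotheses, the last two from Brennan and Bresler [BB20]. Each says that, for every fixed $c>0$, every efficient test has advantage $o(1)$ in the stated problem.

- **PC.** Distinguish $G(N,1/2)$ from the same graph with a clique planted on a uniformly random set of $K\le N^{1/2-c}$ vertices.
- **$k$-PC.** The same problem, except that the vertices are split into $K$ known equal parts. The clique is a random *transversal*, with one vertex in each part.
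- **$k$-BPC.** Detect a biclique in a random $m\times N$ bipartite graph of density $1/2$, where $m,N$ are polynomially related. The biclique has $K'\le m^{1/2-c}$ random rows. Its columns are a random transversal of $K\le N^{1/2-c}$ equal parts.

### 1.1 Sparse PCA with an arbitrary profile

The *profile* of a unit vector $v$ is its list of magnitudes $v_{(1)}\ge\dots\ge v_{(n)}$. Put $E_p=\sum_{i\le p}v_{(i)}^2$.

Xu, Wang and Eldar [XWE] showed that their Spectral Energy Pursuit algorithm (SEP) recovers a $k$-sparse spike when
$$m\gtrsim \frac{(1+\theta)^2}{\theta^2}\max_{p\le k}\frac{p}{E_p^2}\,\log n .$$
They asked for lower bounds under general profiles, for planted clique reductions to non-flat spikes, and for the correct dependence on $\theta$. Existing reductions [BR, GMZ, BBH18, BB19] produce flat or nearly flat spikes.

Fix a target overlap $\gamma\in(0,1)$, and define
$$P=\min\{p:E_p\ge\gamma\},\qquad A=\max_{p\le P}\frac p{E_p^2},\qquad m^*=\max\Big\{1,\ \frac P\theta,\ \frac{\min(n,A)}{\theta^2}\Big\}.$$

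**Theorem 1.** Take any sequence of profiles, and let $v$ be a uniformly random signed permutation of the profile.

**(a)** If $m\ge n^\epsilon m^*$, an efficient algorithm returns a unit vector $\hat v$ with $\langle\hat v,v\rangle^2\ge\gamma-o(1)$ w.h.p. SEP with budget $P$ does so whenever $m\to\infty$ and $m\gg(A/\theta^2+P/\theta)\log n$.

**(b)** Assume $k$-BPC, or assume $k$-PC and $\theta\le n^{-\epsilon}$. If $m\le n^{-\epsilon}m^*$, every efficient unit estimator has $\langle\hat v,v\rangle^2\le\gamma+o(1)$ w.h.p.

**(c)** In the same sense and under the same hypotheses, the threshold for distinguishing the data from pure noise is
$$\max\big\{1,\ \min(n,v_{(1)}^{-4})/\theta^2\big\}.$$

Thus the quantity of [XWE], truncated at the target energy and capped at $n$, is a barrier for all efficient algorithms on each individual profile.

Non-flat spikes can also have a gap between detection and recovery. Let $\theta=1$ and $k\le n^{2/3}$. Put energy $k^{-1/2}$ on one coordinate and spread the rest evenly over $k$ others. The detection threshold is then $k$, and the recovery threshold is $k^{3/2}$.

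### 1.2 Planted dense subgraph recovery

In planted dense subgraph, edges appear independently with probability $q_1$ inside a random $k$-set $S\subset[n]$, and with probability $q_0<q_1$ elsewhere. Take both densities bounded away from 0 and 1. The recovery conjecture [CX, HWX] says that, for $k\gg\sqrt n$, finding $S$ is hard when $k(q_1-q_0)\le n^{1/2-\epsilon}$. Efficient algorithms succeed above $n^{1/2+\epsilon}$.

Low-degree evidence supports the conjecture [SW, Li]. The best reduction, due to Bresler and Jiang [BJ], assumes $k$-PC and requires
$$k(q_1-q_0)\le n^{1/2-\epsilon}(\sqrt n/k)^{1/2}.$$
We reach the conjectured threshold under the same hypothesis.

**Theorem 2.** Assume $k$-PC. Let $\sqrt n\le k=o(n)$ and $0<\mu k\le n^{1/2-\epsilon}$, and let $S$ be a uniformly random $k$-set. Given $\mu\mathbf 1_S\mathbf 1_S^\top+W$, every efficiently computed $k$-set $\hat S$ satisfies $|\hat S\cap S|=o(k)$ w.h.p.

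The same holds for planted dense subgraph when the densities are bounded away from 0 and 1 and $k(q_1-q_0)\le n^{1/2-\epsilon}$.

### 1.3 Equivalence of the Wigner and covariance models

Brennan and Bresler [BB19] passed from Wigner-type data to the covariance model when $m\gg n^3$, where Wishart and GOE matrices are close in total variation. Bresler and Harbuzova [BH] gave the first reverse reductions and obtained equivalence on part of the parameter range. For $m=n^c$ with $1<c<3$, tight hardness under PC remained open at sparsities above $m^{1/6}$. This is the region marked "?" in [BH, Figure 1(b)].

**Theorem 3.** Let $m\ge n$ and $0<\theta\le1$, and put
$$\lambda_+=\theta\sqrt{1+\theta}\,(\sqrt m+2\sqrt n),\qquad \lambda_-=\frac{\theta}{1+\theta}(\sqrt m-2\sqrt n).$$
There are efficient maps, depending only on $(n,m,\theta)$, that send
$$\mathsf{Wig}(v,\lambda_+)\to\mathsf{Cov}(v,\theta,m)\qquad\text{and, if }m\ge9n,\qquad \mathsf{Cov}(v,\theta,m)\to\mathsf{Wig}(v,\lambda_-).$$
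For every unit $v$, and for $v=0$, their total variation error is at most
$$2e^{-n/2}+C\min\Big\{\theta\sqrt{m/n},\ \ \sqrt{n/m}+\theta^2\sqrt{m/n}\Big\}.$$

A remark in Section 3 handles the reverse direction for $n\le m<9n$. Hence the two models are equivalent, up to a constant factor in signal strength, whenever $m\ge n$ and $\theta\sqrt m=o(\sqrt n)$.

If $m/n\to\infty$ and $\theta\sqrt m=O(\sqrt n)$, then $\lambda_\pm=(1+o(1))\theta\sqrt m$ and the error vanishes. In that regime, the computational thresholds agree for every prior on unit vectors, including their leading constants.

The following corollary closes the open region under ordinary PC.

**Corollary 4.** Assume PC. Let $k\le n\le m$ and $1\le\theta\sqrt m\le n^{-\epsilon}\min(k,\sqrt n)$. No efficient test distinguishes pure noise from $\mathsf{Cov}(v,\theta,m)$ for all unit $v$ with $\|v\|_0\le k$ and $\|v\|_\infty\le2\log n/\sqrt k$.

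## 2. Tools

We use three standard facts.

**(F1)** [DS] For an $m\times n$ matrix $Z$, all eigenvalues of $(Z^\top Z)^{1/2}$ lie within $\sqrt n+t$ of $\sqrt m$, with probability at least $1-2e^{-t^2/2}$.

**(F2)** [Tr] Let $B_i$ be independent positive semidefinite $n\times n$ matrices with $\|B_i\|\le\ell$ and $\|\sum\mathbb EB_i\|\le\mu$. For $t\ge e\mu$, we have $\Pr(\|\sum B_i\|\ge t)\le n(e\mu/t)^{t/\ell}$.

**(F3)** [PP; see also EM] Let $b$ be a bounded random vector and $y_s=\sqrt s\,b+z$, with $z$ an independent standard Gaussian vector. Then
$$\frac d{ds}\mathbb E\|\mathbb E[b\mid y_s]\|^2=\mathbb E\|\operatorname{Cov}(b\mid y_s)\|_F^2 .$$
We call $s$ the *precision*. Several observations with independent noise are equivalent to one observation with the summed precision.

**Noise completion** (as in [BB20]). Suppose $y=\mu+z$ with $z$ standard Gaussian, and let $L$ be a linear map with $\|L\|\le1$. Matrix spaces carry the Frobenius norm. To *apply $L$ with completion* is to output
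$$Ly+(I-LL^\top)^{1/2}z',$$
where $z'$ is fresh standard Gaussian noise. The output equals $L\mu$ plus standard Gaussian noise. In particular, a signal can always be shrunk.

We use this adaptively. If $L$ and $\mu$ are measurable with respect to a $\sigma$-field $\mathcal G$ independent of $(z,z')$, then the output noise is independent of $\mathcal G$.

A random $L$ may fail to be a contraction. In that event the algorithm acts arbitrarily, while the analysis substitutes $L\mu$ plus fresh noise. The total variation cost is at most the probability of a failure in this idealized process.

## 3. Proof of Theorem 3

Given the preceding columns, a column of $X$ is a linear regression on them. Its coefficient vector is proportional to the mean of the above-diagonal part of the corresponding Wigner column. We therefore convert one column at a time.

First rotate the coordinates by a Haar orthogonal matrix, and undo the rotation at the end. It then suffices to bound the error on average over a uniformly random unit spike $u$. The same computations cover $u=0$.

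Let $X_i$ be column $i$ of $X$, let $X_{<i}$ be the matrix of earlier columns, and put $t_i=\|u_{<i}\|^2$. Under $\mathcal P=\mathsf{Cov}(u,\theta,m)$, Gaussian conditioning gives
$$X_i\mid X_{<i}\sim N\big(c_iu_iX_{<i}u_{<i},\ (1+e_i)I_m\big),\qquad c_i=\frac\theta{1+\theta t_i},\quad e_i=c_iu_i^2. \tag{1}$$

Define the known numbers $\bar c_i=\theta/(1+\theta(i-1)/n)$. Since $\mathbb Et_i=(i-1)/n$, we have $|c_i-\bar c_i|\le\theta^2|t_i-\mathbb Et_i|$. Also $\mathbb E_{\mathcal P}\|X_{<i}u_{<i}\|^2\le2m$. Hence
$$\mathcal M:=\tfrac12\sum_i(c_i-\bar c_i)^2u_i^2\,\mathbb E_{\mathcal P}\|X_{<i}u_{<i}\|^2\le m\theta^4\sum_iu_i^2(t_i-\mathbb Et_i)^2 .$$
Concentration on the sphere gives $\mathbb Eu_i^4=O(n^{-2})$ and $\mathbb E(t_i-\mathbb Et_i)^4=O(n^{-2})$. By Cauchy–Schwarz,
$$\mathbb E_u\mathcal M=O(m\theta^4/n). \tag{2}$$

**First error bound.** Define a law $\mathcal Q$ by
$$X_i\mid X_{<i}\sim N(\bar c_iu_iX_{<i}u_{<i},\ I_m).$$
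The chain rule for relative entropy gives
$$\mathrm{KL}(\mathcal P\|\mathcal Q)=\mathcal M+\frac m2\sum_i\big(e_i-\log(1+e_i)\big)\le\mathcal M+\frac{m\theta^2}4\sum_iu_i^4 .$$
Its average over $u$ is $O(m\theta^2/n)$.

For the forward map, note that the above-diagonal columns $Y_{<i,i}\sim N(\lambda_+u_iu_{<i},I)$ are independent given $u$. For $i=1,\dots,n$, obtain $X_i$ by applying
$$(\bar c_i/\lambda_+)X_{<i}$$
with completion to $Y_{<i,i}$. For $i=1$ this outputs pure noise. The idealized output has exactly the law $\mathcal Q$.

For the reverse map, obtain $Y_{<i,i}$ by applying
$$(\lambda_-/\bar c_i)(X_{<i}^\top X_{<i})^{-1}X_{<i}^\top$$
with completion to $X_i$. Under $\mathcal Q$, the idealized outputs are independent with laws $N(\lambda_-u_iu_{<i},I)$. Fill the diagonal with independent $N(0,2)$ variables. The missing diagonal means cost relative entropy $\lambda_-^2\sum_iu_i^4/4$, whose average is $O(m\theta^2/n)$.

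By (F1), under $\mathcal P$ all singular values of $X$ lie in
$$\big[\sqrt m-2\sqrt n,\ \sqrt{1+\theta}\,(\sqrt m+2\sqrt n)\big],$$
except with probability $2e^{-n/2}$. The same bounds then hold for every $X_{<i}$. Since $\theta/(1+\theta)\le\bar c_i\le\theta$, all the maps are contractions on this event. Under $\mathcal Q$, the failure probability is larger by at most $\mathrm{TV}(\mathcal P,\mathcal Q)$. Pinsker's inequality gives the first bound.

**Second error bound.** Now we also use the Wigner diagonal. We may assume $m\ge9n$, since otherwise this bound is trivial.

Let $V_i$ be the column space of $X_{<i}$, and put $r_i=m-i+1$. Record $X_i=X_i^\parallel+\ell_i\omega_i$ as a triple, with $X_i^\parallel\in V_i$ and $\omega_i$ a unit vector in $V_i^\perp$. By (1), the three components are conditionally independent under $\mathcal P$. The direction $\omega_i$ is uniform, and $\ell_i\sim\sqrt{1+e_i}\,\chi_{r_i}$.

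Define a law $\mathcal Q'$ on these triples by keeping $\omega_i$ uniform and taking, conditionally independently,
$$X_i^\parallel\sim N(\bar c_iu_iX_{<i}u_{<i},I_{V_i}),\qquad \ell_i\sim N(\mu_i,\tfrac12),\quad \mu_i=\sqrt{r_i}\,(1+\bar c_iu_i^2/2).$$
The maps above convert between $X_i^\parallel$ and $Y_{<i,i}$. Moreover,
$$2(\ell_i-\sqrt{r_i})\sim N(\sqrt{r_i}\,\bar c_iu_i^2,\ 2),\qquad \lambda_-\le\sqrt{r_i}\,\bar c_i\le\lambda_+ .$$
Shrinking therefore converts between $\ell_i$ and $Y_{ii}$ in the required directions. Both idealized reductions are exact for $\mathcal Q'$.

It remains to compare $\mathcal P$ with $\mathcal Q'$. The parallel components contribute at most $\mathcal M+n\sum_ie_i^2/4$ to the relative entropy. By Stirling's formula, $\chi_r$ has mean $\sqrt r+O(r^{-1/2})$, variance $\frac12+O(1/r)$, and entropy $\frac12\log(\pi e)+O(1/r)$. So $\ell_i$ contributes
$$\tfrac12\big(e_i-\log(1+e_i)\big)+O(1/m)+\big(\sqrt{1+e_i}\,\mathbb E\chi_{r_i}-\mu_i\big)^2=O\big(e_i^2+1/m+m\theta^4u_i^4\big).$$
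Summing and using (2),
$$\mathbb E_u\mathrm{KL}(\mathcal P\|\mathcal Q')=O(\theta^2+n/m+m\theta^4/n)=O(n/m+m\theta^4/n).$$
The last step is the AM–GM inequality. We conclude as before, and use whichever construction has the smaller bound. ∎

**Remark.** If $n\le m<9n$, append $8m$ noise rows to $X$ and multiply on the left by a Haar matrix. The signal has a uniform left direction and amplitude $\sqrt\theta\,\chi_m$. This differs from $\sqrt{\theta/9}\,\chi_{9m}$ by $O(\sqrt\theta)$ in expectation. The result is therefore within $O(\sqrt\theta)$ of $\mathsf{Cov}(v,\theta/9,9m)$ in total variation, and the reverse map applies.

## 4. From cliques to Gaussian matrices

Put $\nu=1/\log n$. The next lemma combines known devices: rejection kernels [MW, BBH18] and diagonal planting [BBH19, BB20].

**Lemma 5.** Let $n^{\Omega(1)}\le N\le n$ and $K^2=o(N)$. A PC or $k$-PC instance on $N/3$ vertices can be mapped efficiently to an $N\times N$ matrix with the following law, up to total variation $o(1)$. Under the null it is $W$, and under the alternative it is $\nu xx^\top+W$. Here $x$ indicates a uniform $K$-set or a uniform transversal, respectively.

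*Proof.* Regard PC as having a single part. Triple each part by adding dummy vertices with fair random edges. Suppose a part now has $M$ vertices, of which $r$ are planted under the alternative.

Put loops on all its original vertices, and on enough dummy vertices to make the number of loops $r+\mathrm{Bin}(M-r,1/2)$. This is possible except with probability $e^{-\Omega(M)}$. Then permute each part uniformly.

Under the alternative, given the clique location $x$, all entries inside the clique are 1. All other edges and loops are independent fair bits. Under the null, the loops have this same mixture law and are independent of the edges. Their $\chi^2$-divergence from fair bits is
$$\mathbb E\,2^{\langle x,x'\rangle}-1\le e^{K^2/N}-1=o(1),$$
where $x'$ is an independent copy of $x$.

Let $\phi_t$ be the $N(t,1)$ density. Replace each 1 by a sample from $\phi_\nu$. Replace each 0 by a rejection sample from the density proportional to $(2\phi_0-\phi_\nu)_+$. A fair bit becomes $N(0,1)$ up to error $e^{-\Omega(\log^2n)}$. On the diagonal, use variance 2 instead. ∎

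**Proof of Corollary 4.** Take $N=3\lfloor n/6\rfloor$ and $K=\min(k,\lfloor n^{(1-\epsilon)/2}\rfloor)$. Apply Lemma 5 and pad with noise to dimension $n$. This gives $\mathsf{Wig}(x/\sqrt K,\nu K)$, where $\nu K\gg\theta\sqrt m$.

We spread the spike as in the reflection cloning of [BBH18]. Let $B$ be the largest power of two that is at most $k/K$. Conjugate by a block-diagonal orthogonal matrix whose normalized $B\times B$ Hadamard blocks cover the first $N$ coordinates.

Each block contains $O(1)$ planted coordinates in expectation, so w.h.p. every block contains at most $\log n$. The new spike has at most $KB\le k$ nonzero entries, each of magnitude at most $\log n/\sqrt{KB}\le2\log n/\sqrt k$. Shrink the signal and apply Theorem 3. ∎

## 5. A reduction for recovery

When detection is easy, a reduction from a hard detection problem cannot send null to null and planted to planted. Instead, our reduction generates weak side information about the signal itself. It then uses the hidden clique to select a sample from the resulting posterior. The centered part of the signal comes from the clique instance, and the cross terms come from the side information.

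### 5.1 Statement

For $R\le n$, call a random vector $b\in\mathbb R^n$ **$R$-spread** if:

- it is a sum of $R$ independent pieces supported on fixed disjoint coordinate sets;
- each piece is uniform on a known list of at most $2n$ vectors, each of squared norm at most $2/R$;
- $\operatorname{Cov}(b)\preceq(\kappa/n)I$ with $\kappa=O(\log n)$.

We observe $\lambda ab^\top+Z\in\mathbb R^{d\times n}$ in one of two settings.

**(S)** Here $d=n$ and $a=b$. Put $\Lambda=\lambda$ and $\rho=\|\mathbb Eb\|^2$. We assume $k$-PC.

**(G)** Here $d=m\ge n^\epsilon$ and $\mathbb Eb=0$, and $a\sim N(0,I_m/m)$ is independent of $b$. We also observe $y_0=\alpha_0a+z_0$, with independent standard Gaussian noise. Put
$$\Lambda=\frac{\lambda^2}{\sqrt m},\qquad \rho=\mathbb E\|\mathbb E[a\mid y_0]\|^2=\frac{\alpha_0^2}{m+\alpha_0^2}.$$
We assume $k$-BPC, or else $k$-PC and $\lambda^2\le n^{-\epsilon}m$.

**Proposition 6.** Let $b$ be $R$-spread, and suppose
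$$1\le\Lambda\le n^{-\epsilon}\min(\sqrt n,R),\qquad \lambda^2\rho\le n^{-\epsilon}R. \tag{3}$$
In either setting, every efficient unit estimator $\hat b$ satisfies $\langle\hat b,b-\mathbb Eb\rangle\to0$ in probability. In (G) with $\alpha_0=0$, every efficient test against pure noise also has advantage $o(1)$.

### 5.2 The source problem

Set
$$\delta=\epsilon/3,\qquad K=\lceil\Lambda n^{2\delta}\rceil,\qquad M=3\lceil Kn^\delta\rceil,\qquad N=KM=O(\Lambda^2n^{5\delta}).$$
For large $n$, (3) gives $n^{2\delta}\le K\le R$ and $N\le n$. Also $K^2\le n^{-\delta}N/3$, so the clique hypotheses apply at these sizes. In (G), the condition $\lambda^2\le n^{-\epsilon}m$ implies $N\le m$.

Let $x\in\{0,1\}^N$ be a uniform transversal of $K$ parts of size $M$. The source matrix is
$$\text{(S)}\quad U=n^{-\delta}xx^\top+Z,\qquad\qquad\text{(G)}\quad U=\eta\,gx^\top+Z,$$
where $g\sim N(0,I_m)$ and $\eta^2=n^{-\delta}/\sqrt m$.

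**Lemma 7.** Every efficient test between $U$ and $Z$ has advantage $o(1)$. Every unit vector $f$ computed efficiently from $U$ satisfies $\langle f,x\rangle^2\le Kn^{-\delta/2}$ w.h.p.

*Proof.* We prove the first claim with the signal amplitude doubled.

In (S), apply Lemma 5. Add an independent antisymmetric matrix with standard Gaussian entries above the diagonal, and divide by $\sqrt2$. The noise entries are now independent standard Gaussians. Shrink the signal to the required size.

In (G) under $k$-PC, apply Lemma 5 and then Theorem 3 in dimension $N$, with strength $\theta_0=4\eta^2K$. Since $N\le m$, we have $\theta_0\le1$ and $\lambda_+=O(Kn^{-\delta})\le\nu K$. The error is $O(K/\sqrt N)=o(1)$.

In (G) under $k$-BPC, we use the random rotation of [BB19]. Take $K'=\lceil\sqrt m\,n^{-\delta/2}\rceil$ planted rows, and convert bits to Gaussians as in Lemma 5. A Haar rotation on the left gives $\nu\sqrt{K'}\,\omega x^\top+Z$, with $\omega$ a uniform unit vector. Draw $\chi_m$ and shrink by the factor $2\eta\chi_m/(\nu\sqrt{K'})$, which is $o(1)$ w.h.p. The vector $\chi_m\omega$ is standard Gaussian, as required.

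For the second claim, apply $V\mapsto(V/2,V/2)$ with completion to the doubled instance. This gives copies $U,U'$ with the same signal and independent noise. Compute $f$ from $U$, and consider the event $\langle f,x\rangle^2>Kn^{-\delta/2}$.

- In (S), $f^\top U'f$ is standard normal under the null. On this event, its conditional mean is at least $n^{\delta/2}$.
- In (G), $\|U'f\|^2$ is $\chi_m^2$ under the null. On this event, its conditional noncentrality is $\eta^2\|g\|^2\langle f,x\rangle^2\ge\frac12n^{\delta/2}\sqrt m$, provided $\|g\|^2\ge m/2$.

If the event had probability bounded away from zero along a subsequence, thresholding would contradict the first claim. ∎

### 5.3 Weak observations

**Lemma 8.** Observe an $R$-spread vector $b$ at precision $s\le3Rn^{-\epsilon/2}$. The pieces remain independent under the posterior, which can be computed and sampled efficiently. With probability at least $1-n^{-2}$, the posterior covariance is at most $(2\kappa/n)I$.

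Within this range, adding an observation of precision $s'$ moves the posterior mean by at most $n^{o(1)}s'/n$ in expected squared norm.

*Proof.* The likelihood factors over the pieces. A listed vector $\xi$ receives log-weight
$$s\langle b,\xi\rangle+\sqrt s\,\langle z,\xi\rangle-s\|\xi\|^2/2 .$$
Except with probability $n^{-2}$, we have $|\langle z,\xi\rangle|\le\|\xi\|\log n$ for all of the at most $2n^2$ listed vectors. Since $|\langle b,\xi\rangle|\le2/R$ and $\|\xi\|^2\le2/R$, all log-weights are then $o(1)$.

Each piece therefore has posterior density at most 2 relative to its prior. The variance of any linear function of that piece at most doubles, which proves the covariance bound.

The posterior covariance always has trace at most 2. Hence $\mathbb E\|\operatorname{Cov}(b\mid y_s)\|_F^2\le4\kappa^2/n+4/n^2$. Integrate (F3) and use orthogonality of martingale increments. ∎

### 5.4 Proof of Proposition 6

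**Step 1: side information.** For $j\ge1$, put
$$\beta_j^2=Rn^{-j\epsilon/2},\qquad \alpha_j^2=\sqrt{d/n}\;\beta_j^2 .$$
Choose a constant $T$ such that $\alpha_{T+1},\beta_{T+1}\le1$. For $1\le j\le T$, consider the observations
$$y_j=\alpha_ja+z_j,\qquad y_j'=\beta_jb+z_j',$$
with independent standard Gaussian noises.

Let $\mathcal F_j$ be generated by $y_0$, if present, and rounds $1,\dots,j$. Put $a_j=\mathbb E[a\mid\mathcal F_j]$, $\Delta a_0=a_0$, and $\Delta a_j=a_j-a_{j-1}$. Define $b_j$ and $\Delta b_j$ in the same way.

The total precision on $b$ is at most $2\sum_j\beta_j^2\le3Rn^{-\epsilon/2}$. For $1\le j\le T$, Lemma 8 gives
$$\mathbb E\|\Delta a_j\|^2\le n^{o(1)}\alpha_j^2/d,\qquad \mathbb E\|\Delta b_j\|^2\le n^{o(1)}\beta_j^2/n. \tag{4}$$
In (G), the first inequality follows instead from the posterior covariance $I/(m+s)$ of $a$ at precision $s$.

In both settings, (3) gives $\lambda^2\le n^{-\epsilon}\sqrt{dn}$. Combining this with (4),
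$$\mathbb E\Big\|\frac{\lambda\Delta a_j}{\beta_{j+1}}\Big\|^2+\mathbb E\Big\|\frac{\lambda\Delta b_j}{\alpha_{j+1}}\Big\|^2\le n^{-\epsilon/2+o(1)}\qquad(0\le j\le T). \tag{5}$$
The case $j=0$ uses the second condition in (3).

**Step 2: the clique selects a posterior sample.** The reduction draws all the side information, including $y_0$, from its marginal law. It does this using a private copy of $(a,b)$, which it then discards.

Divide the $R$ pieces into $K$ groups of at most $2R/K$ pieces each. For each group, draw $M$ independent samples from its posterior given $\mathcal F_T$, and subtract its posterior mean. These vectors form the columns of a matrix $D\in\mathbb R^{n\times N}$, with one group for each part of the transversal. Centered random designs were used in [BB20, BJ]; here they are drawn from a posterior.

Each column has squared norm at most $16/K$. On the event in Lemma 8, the expected outer products of one group's columns sum to a matrix of norm at most $2\kappa M/n\le2\kappa/K$. Different groups have disjoint supports. By (F2) and a union bound,
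$$\|D\|^2\le(\log n)^2/K\quad\text{w.h.p.} \tag{6}$$

Using the hidden variables of the source, now *define*
$$b=b_T+Dx .$$
In (S), put $a=b$. In (G), put $a=a_T+\sigma g$, where $\sigma^2\le1/m$ is the posterior variance of a coordinate of $a$.

The transversal picks one posterior sample from each group, independently of the sampled values. Thus $(a,b)$ is an exact draw from the posterior given $\mathcal F_T$. The pair $(a,b)$ and the side information therefore have exactly the joint law of Step 1. In particular, for this new pair, the vectors $y_j-\alpha_ja$ and $y_j'-\beta_jb$ are independent standard Gaussians, independent of $(a,b)$.

**Step 3: assembling the observation.** We use the identity
$$ab^\top=(a-a_T)(b-b_T)^\top+\sum_{j=0}^{T-1}\big(\Delta a_j\,b^\top+a\,\Delta b_j^\top\big)-a_Tb_T^\top+H, \tag{7}$$
where $H=\Delta a_T\,b^\top+a\,\Delta b_T^\top$.

Put $\lambda'=\lambda\sqrt{2T+1}$. For $j=0,\dots,T-1$, apply with completion the maps
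$$y'_{j+1}\mapsto\frac{\lambda'}{\beta_{j+1}}\,\Delta a_j\,(y'_{j+1})^\top,\qquad y_{j+1}\mapsto\frac{\lambda'}{\alpha_{j+1}}\,y_{j+1}\,\Delta b_j^\top .$$
By (5), all of them are contractions w.h.p. Their output signals are $\lambda'\Delta a_jb^\top$ and $\lambda'a\Delta b_j^\top$.

Finally, apply with completion
$$\text{(S)}\quad U\mapsto\lambda'n^\delta DUD^\top,\qquad\qquad\text{(G)}\quad U\mapsto(\lambda'\sigma/\eta)\,UD^\top. \tag{8}$$
By (6), the norm of the first map and the squared norm of the second are $O(\Lambda n^\delta\log^2n/K)=o(1)$ w.h.p. The output signal is $\lambda'(a-a_T)(b-b_T)^\top$.

In the idealized process, the $2T+1$ output noises are mutually independent and independent of $(a,b,y_0)$. To see this, reveal $(a,b,y_0)$ first, and then reveal the rounds in order, together with their completion noise. The maps used in round $j+1$ are $\mathcal F_j$-measurable, and by Step 2 that round's input noise is fresh. After the last round, reveal $D$, $x$ and $g$. The noise in $U$ is still independent of everything revealed. Adaptive noise completion therefore applies at every step.

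Add the $2T+1$ outputs, divide by $\sqrt{2T+1}$, and subtract the known matrix $\lambda a_Tb_T^\top$. By (7), the result is
$$\lambda ab^\top+Z-\lambda H,$$
with $Z$ independent of $(a,b,y_0)$.

By (5) at $j=T$ and the choice of $T$, we have $\lambda\|H\|_F\to0$ in probability. The noise produced by (8) is independent of $H$, of $(a,b,y_0)$, and of all other output noises, jointly. Removing the shift $\lambda H$ therefore costs at most $\mathbb E\min(1,\lambda'\|H\|_F)=o(1)$ in total variation. We have simulated the target experiment, jointly with $b$, up to error $o(1)$.

**Step 4: decoding.** Run the estimator on the simulated data, and let $f$ be a unit vector in the direction of $D^\top\hat b$. By Lemma 7 and (6), w.h.p.
$$|\langle\hat b,b-b_T\rangle|=|\langle D^\top\hat b,x\rangle|\le\|D\|\,|\langle f,x\rangle|\le n^{-\delta/4}\log n .$$
By (4) and $R\le n$, we also have $\mathbb E\|b_T-\mathbb Eb\|^2\le n^{-\epsilon/2+o(1)}$. This proves the recovery claim.

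For detection in (G) with $\alpha_0=0$, use no side information and draw $D$ from the prior. The map (8), with $\lambda'=\lambda$ and $\sigma=m^{-1/2}$, sends the source to the target and sends noise to noise. Lemma 7 completes the proof. ∎

### 5.5 Proof of Theorem 2

Since signals can be shrunk, we may assume $\mu k=n^{1/2-\epsilon}$. Split $[n]$ into $k$ blocks of size at least $n/(2k)$. Choose one uniform element from each block to form $S$, and put $b=\mathbf 1_S/\sqrt k$.

This vector is $k$-spread, with $\operatorname{Cov}(b)\preceq2I/n$ and $\rho\le2k/n$. Thus (3) holds in setting (S) with $\lambda=\mu k/\sqrt2$.

Symmetrizing the observation by $V\mapsto(V+V^\top)/\sqrt2$ gives $\mu\mathbf 1_S\mathbf 1_S^\top+W$. A random relabeling makes $S$ uniform. Run the algorithm, undo the relabeling, and put $\hat b=\mathbf 1_{\hat S}/\sqrt k$. Proposition 6 gives, w.h.p.,
$$|\hat S\cap S|/k=\langle\hat b,b\rangle\le\sqrt{2k/n}+o(1)=o(1).$$

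For the graph model, let $\Phi$ be the normal distribution function and take $\mu=\Phi^{-1}(q_1)-\Phi^{-1}(q_0)=O(q_1-q_0)$. Thresholding the off-diagonal entries at $-\Phi^{-1}(q_0)$ produces exactly the planted dense subgraph distribution. ∎

## 6. Proof of Theorem 1

### 6.1 Lower bounds

We may pass to subsequences. The relative entropy of $\mathsf{Cov}(v,\theta,m)$ from pure noise is at most $m\theta^2/4$. If this tends to zero, both lower bounds follow, using $\mathbb Evv^\top=I/n$.

Otherwise, increase $m$ by a factor $\lceil n^{\epsilon/2}\rceil$ and replace $\epsilon$ by $\epsilon/3$. Extra samples only help an algorithm. We may therefore assume $m\ge n^\epsilon$ and $m\theta^2\ge1$. Part (b) splits into two cases.

**Case 1: $m\theta\le n^{-\epsilon}P$.** Write $v=h+t$, where $h$ holds the $P-1$ largest entries. Then $\|h\|^2<\gamma$ and $t_i^2\le1/P$.

Reveal $g$, $h$ and all the magnitudes $|t_i|$. The signs of $t$ remain independent under the posterior. Sign $i$ is observed at precision $s_i=\theta t_i^2\|g\|^2$, and its posterior mean is $\tanh(\sqrt{s_i}\,y_i)$, where $y_i$ is the observation. This has second moment at most $\min(1,s_i+s_i^2)\le2s_i$.

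Splitting into posterior variance and squared posterior mean, every unit estimator satisfies
$$\mathbb E\langle\hat v,t\rangle^2\le\frac{1+2m\theta}P=o(1),$$
where we used $m\theta\ge1$. Hence $|\langle\hat v,v\rangle|\le\sqrt\gamma+o(1)$ w.h.p.

**Case 2: $m\theta^2\le n^{-\epsilon}\min(n,p/E_p^2)$ for some $p\le P$.** Place the $p-1$ largest entries on known coordinates, forming a vector $h$ with $\|h\|^2=E_{p-1}<\gamma$.

Since $E_j\ge j/n$ for every $j$, there remain $n'=n-p+1\ge(1-\gamma)n$ entries, including zeros. Put
$$R=\min(\lfloor p/E_p\rfloor,\ n').$$
Then $R\ge(1-\gamma)p/(2E_p)$ and $v_{(p)}^2\le E_p/p\le1/R$.

Deal the remaining entries, in decreasing order, cyclically into $R$ blocks. Each block has length at least $n'/(2R)$. After the first entry of a block, each squared entry is at most the average of the preceding $R$ squared entries. So each block has energy at most $v_{(p)}^2+1/R\le2/R$.

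By Hoeffding's inequality and a union bound, we can choose signs in each block so that the signed vector $w$ has all its unnormalized discrete Fourier coefficients bounded by $C\sqrt{\log n}\,\|w\|$. Let the corresponding piece of $b$ be a uniform cyclic shift of $w$, multiplied by a uniform sign.

This piece has mean zero and circulant covariance. The eigenvalues are the squared moduli of the Fourier coefficients divided by the block length, so they are $O(\log n/n)$. Thus $b$ is $R$-spread, and $v=h+b$ always has exactly the prescribed profile.

Use setting (G) with $\lambda^2=\theta m$ and $\alpha_0=\lambda\|h\|$. Then $\rho\le\theta E_p$, and
$$\Lambda=\theta\sqrt m=O\big(n^{-\epsilon/2}\min(\sqrt n,R)\big),\qquad \lambda^2\rho\le m\theta^2E_p=O(n^{-\epsilon}R).$$
So Proposition 6 applies with $\epsilon/3$ in place of $\epsilon$.

If $p>1$, generate the columns on the support of $h$ by applying $y_0\mapsto y_0h^\top/\|h\|$ with completion. Together with the other columns of $\lambda ab^\top+Z$, they form an exact sample from $\mathsf{Cov}(h+b,\theta,m)$. A random signed permutation gives the prior in Theorem 1. After undoing this permutation, every efficient estimator satisfies, w.h.p.,
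$$|\langle\hat v,v\rangle|\le\|h\|+|\langle\hat v,b\rangle|\le\sqrt\gamma+o(1).$$
This proves (b).

Taking $p=1$ gives $h=0$ and $p/E_p^2=v_{(1)}^{-4}$. The detection statement of Proposition 6 then proves the lower bound in (c).

### 6.2 Upper bounds

**SEP.** Put $\Gamma=X^\top X/m-I$. SEP [XWE] starts from $S_1=\{\arg\max_j|\Gamma_{jj}|\}$. It lets $f_p$ be a top unit eigenvector of $\Gamma_{S_p,S_p}$, padded with zeros. It then lets $S_{p+1}$ index the $p+1$ largest entries of $|\Gamma f_p|$. We output $f_P$.

We follow the induction of [XWE], but center at the realized strength $\hat\theta=\theta\|g\|^2/m$, which is $(1+o(1))\theta$ w.h.p. With $\zeta=Z^\top g/\|g\|\sim N(0,I_n)$,
$$\Gamma=\hat\theta vv^\top+F,\qquad F=\sqrt{\hat\theta/m}\,(v\zeta^\top+\zeta v^\top)+Z^\top Z/m-I .$$
Let $\tau_p=\sqrt{p\log n/m}$. If $|J|\le3p$, then $\|v_J\|^2\le3E_p$. By (F1) and a union bound, w.h.p. all $p\le P$ and all such $J$ satisfy
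$$\|F_{J,J}\|\le C\big(\sqrt{\theta E_p}\,\tau_p+\tau_p+\tau_p^2\big).$$

Suppose $m\gg(A/\theta^2+P/\theta)\log n$. Since $p/E_p^2\le A$ and $p/E_p\le P/\gamma$, both $\tau_p$ and $\tau_p^2$ are $o(\theta E_p)$, uniformly in $p$. Hence $\|F_{J,J}\|\le\iota\hat\theta E_p$ for some $\iota\to0$.

We show by induction that $\|v_{S_p}\|\ge(1-4\iota)\sqrt{E_p}$. The diagonal rule gives $\|v_{S_1}\|^2\ge(1-2\iota)E_1$, which is the base case. Given the claim at $p$, the variational characterization of $f_p$ yields
$$\langle f_p,v\rangle^2\ge\|v_{S_p}\|^2-2\iota E_p\ge(1-10\iota)E_p. \tag{9}$$
For $|J|=p+1$, the norm $\|(\Gamma f_p)_J\|$ is within $\iota\hat\theta E_p$ of $\hat\theta|\langle f_p,v\rangle|\,\|v_J\|$. Comparing $S_{p+1}$ with the $p+1$ largest coordinates of $v$ gives
$$\|v_{S_{p+1}}\|\ge\sqrt{E_{p+1}}-\frac{2\iota E_p}{|\langle f_p,v\rangle|}\ge(1-4\iota)\sqrt{E_{p+1}} .$$
This completes the induction. Inequality (9) at $p=P$ proves the claim about SEP, and proves (a) when $A\le n$.

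**The case $A>n$.** Here $m\ge n^\epsilon\max(1,P/\theta,n/\theta^2)$. If $\theta\le n^{\epsilon/2}$, then w.h.p.
$$\|F\|\le C\big(\sqrt{\theta n/m}+\sqrt{n/m}+n/m\big)=o(\theta),$$
so ordinary PCA is consistent.

If $\theta>n^{\epsilon/2}$, then w.h.p.
$$\|XX^\top-nI-\theta gg^\top\|\le C(\sqrt\theta\,m+\sqrt{mn}+m)=o(\theta m).$$
A top unit eigenvector $f$ of $XX^\top$ therefore has $|\langle f,g\rangle|=(1+o(1))\sqrt m$. Now $X^\top f=\sqrt\theta\langle f,g\rangle v+Z^\top f$. By (F1) and a union bound, all $|J|\le P$ satisfy
$$\|(Z^\top f)_J\|\le C(\sqrt m+\sqrt{P\log n})=o(\sqrt{\theta m}).$$
Keeping the $P$ entries of $X^\top f$ of largest magnitude and normalizing gives squared overlap at least $E_P-o(1)$. This proves (a).

**Detection.** Suppose $m\ge n^\epsilon$. If $m\theta^2\ge n^\epsilon v_{(1)}^{-4}$, threshold the largest squared column norm. Under the null it is at most $m+O(\sqrt{m\log n})$, while the spike multiplies one column's variance by $1+\theta v_{(1)}^2$.

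If $m\theta^2\ge n^{1+\epsilon}$, threshold $\|X\|_F^2$. The spike shifts it by $(1+o(1))\theta m$, and its null fluctuations are $O(\sqrt{mn})$. This completes (c). ∎

## 7. Scope

Theorem 3 and all upper bounds are unconditional. Corollary 4 uses ordinary PC. The computational lower bounds in Theorems 1 and 2 use the partite hypotheses, which we do not derive from PC. They locate thresholds up to factors $n^{o(1)}$. Theorem 2 does not cover graphs whose edge density decays polynomially.
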